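\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}

\title[Lacunary interpolation on the polydisc]{Lacunary interpolation and pluriharmonic majorants on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which sequences indexed by a product of lacunary sets are Taylor coefficients of a function in the polydisc algebra. In one and two variables every square summable sequence is, but the proofs do not extend to more variables.

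We show that in any number of variables every $\ell^p$ sequence with $p<2$ can be interpolated. Thus the critical exponent is $2$ in all dimensions. We do not reach the endpoint $p=2$: for data with $N$ nonzero terms our bound exceeds the $\ell^2$ norm by a power of $\log N$. The proof constructs a pluriharmonic majorant for the squared modulus of a lacunary polynomial.

\medskip

\noindent
{\bf AMS Classification Numbers}: 32A35, 42A55, 42B05, 46J15
\end{abstract}

\maketitle

\section{Introduction}
Let $\D$ be the unit disc and $\T$ the unit circle. The polydisc algebra $A(\D^n)$ consists of the functions
\[
F(z)=\sum_{\alpha\in\Z_+^n}\widehat F(\alpha)z^\alpha
\]
that are holomorphic on $\D^n$ and continuous on its closure. Let $\Lambda_1,\dots,\Lambda_n$ be lacunary sets of positive integers, and put $E=\Lambda_1\times\dots\times\Lambda_n$. The lacunary interpolation problem asks for which sequences $a=(a_\alpha)_{\alpha\in E}$ there is an $F\in A(\D^n)$ with
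\begin{equation}\label{interp}
\widehat F(\alpha)=a_\alpha\qquad\text{for all }\alpha\in E.
\end{equation}
The coefficients outside $E$ are free, and they must be used to make $F$ bounded. By Parseval's identity, $a\in\ell^2$ is necessary.

For $n=1$ this condition is also sufficient. That is a classical companion of Paley's theorem on lacunary coefficients; see Fournier \cite{Fou74,Fou14} for proofs and history. The case $n=2$ goes back to Kislyakov \cite{Kis81}; see also Bourgain \cite{Bou85}. It follows quickly from the theorem of Kislyakov and Xu \cite{KX96} that $(H^2,H^\infty)$ is $K$-closed in $(L^2,L^\infty)$ on $\T^2$. The analogue of that theorem for $n>2$ is recorded as an open problem in \cite{KZ}. Oberlin's extension of Paley's inequality to several variables \cite{Obe79} does not give \eqref{interp}. By duality it produces a bounded function on $\T^n$ with the given coefficients, but not a holomorphic one.

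Two kinds of argument are available. Fournier's method of nested projections works in partially ordered groups, provided that the frequencies form a chain \cite[Section 3]{Fou14}. A product set is far from being a chain. The bidisc arguments use a weak-type $(1,1)$ estimate in one variable and outer functions in the other. They leave no room for a third variable, because the two-variable Riesz projection is not of weak-type $(1,1)$ and outer functions with prescribed modulus need not exist on $\D^2$.

For $n\ge3$, the bounds that we can extract from the literature lose a power of the size of the data. Suppose that $a$ has $N$ nonzero terms. The polynomial $\sum a_\alpha z^\alpha$ solves \eqref{interp} with norm at most $\sqrt N\|a\|_2$. A multiplier theorem of Kislyakov, extended by Defant, Masty{\l}o and P\'erez-Hern\'andez \cite{DMP}, treats in every dimension the weaker problem of making $\sum|a_\alpha\widehat F(\alpha)|$ large. It loses a factor $\sqrt{\log d}$ in degree $d$. For $N$ distinct lacunary frequencies this is no better than $\sqrt N$.

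We replace the power by a logarithm. The following hold for every $n$, with $\kappa=4\cdot5^n$.
\begin{enumerate}
\item If $g$ is a polynomial with $N$ terms and spectrum in $E$, then $|g|^2$ has a pluriharmonic majorant whose value at $0$ is at most $C(\log 2N)^{\kappa}\|g\|_2^2$. (Theorem \ref{majorant})
\item If $a$ has $N$ nonzero terms, then \eqref{interp} has a solution of norm at most $C(\log 2N)^{\kappa/2}\|a\|_2$. (Theorem \ref{finite})
\item Problem \eqref{interp} is solvable for every $a\in\ell^p(E)$ with $p<2$. (Theorem \ref{infinite})
\item If the Fourier coefficients of a measure on $\T^n$ vanish on $\Z_+^n\setminus E$, then its coefficients on $E$ belong to $\ell^q$ for every $q>2$. (Theorem \ref{measures})
\item A power series with coefficients in $\ell^p(E)$, $p<2$, belongs to Lumer's Hardy space and has the same zeros as a bounded holomorphic function. (Theorem \ref{lumer})
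\end{enumerate}
Statement (3) is false for $p>2$ when $E$ is infinite, so it determines the critical exponent in all dimensions. It falls short of the full analogue of the one-variable theorem, since we do not prove the case $p=2$.

The main step is (1). In the expansion of $|g|^2$, the products of comparable monomials are pluriharmonic on the torus. The other products are holomorphic in some variables and antiholomorphic in the rest. We majorize their two factors separately, in complementary sets of variables, by induction on the dimension. The square roots of these majorants have small enough arguments that their product still has positive real part. Up to an error that can be absorbed, this product is holomorphic in all the variables.

Several ingredients are classical. The dyadic decomposition is that of Rademacher and Menshov. Analyticity with respect to a lexicographic order comes from Helson and Lowdenslager \cite{HL58}, and underlies the theory of Hardy martingales \cite{Gar88}. Taking roots to narrow the argument is the standard device in the proof of Kolmogorov's theorem on conjugate functions. Our use of Riesz products is as in \cite[Section 4]{Fou14}, and analytic cut-off functions are a basic tool of \cite{KX96,KZ}.

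Section 2 fixes the notation and states the facts on lacunary sets that we use. Section 3 constructs the majorant for multilinear forms in independent variables. Section 4 transfers it to the polydisc and proves (1)--(5).

\section{Preliminaries}
Every torus carries its normalized Haar measure, logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. The constants implied by $\lesssim$ depend only on $n$ and $\Lambda_1,\dots,\Lambda_n$.

\begin{de}
A set of positive integers is lacunary if it is a finite union of sequences $(\lambda_k)$ with $\inf_k\lambda_{k+1}/\lambda_k>1$. A sequence $a$ on $E=\Lambda_1\times\dots\times\Lambda_n$ has width at most $N$ if it is supported in a product $S_1\times\dots\times S_n$, where $S_i\subset\Lambda_i$ and $|S_i|\le N$.
\end{de}
A sequence with at most $N$ nonzero terms has width at most $N$. A lacunary set is a finite disjoint union of sequences with $\lambda_{k+1}\ge2\lambda_k$. It is also a Sidon set, and so it has the following properties; see \cite[Section 5.7]{Rud62}.

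\begin{lem}\label{sidon}
For each lacunary set $\Lambda$ there is a constant $C$ such that:
\begin{enumerate}
\item for every $S\subset\Lambda$ there is a measure $\sigma$ on $\T$ with $\|\sigma\|\le C$, $\widehat\sigma=1$ on $S$, and $\widehat\sigma=0$ on $\Lambda\setminus S$;
\item $\|g\|_4\le C\|g\|_2$ for every polynomial $g$ with spectrum in $\Lambda$.
\end{enumerate}
\end{lem}
Applying (2) in one variable at a time and using Minkowski's inequality, we get a constant $C_E$ with
\begin{equation}\label{L4}
\|g\|_{L^4(\T^n)}\le C_E\|g\|_{L^2(\T^n)}
\end{equation}
for all polynomials $g$ with spectrum in $E$.

In Section 3 the lacunary powers of each $z_i$ are replaced by independent variables. Fix an integer $L\ge1$ and powers of two $K_1,\dots,K_n\le2^{L-1}$. Set
\[
B=\prod_{i=1}^n\{1,\dots,K_i\},\qquad G=\T^{K_1}\times\dots\times\T^{K_n}.
\]
A point of $G$ consists of $n$ blocks $\zeta_i=(\zeta_{i,k})_{1\le k\le K_i}$. The characters of $G$ are indexed by $\gamma=(\gamma_1,\dots,\gamma_n)$ with $\gamma_i\in\Z^{K_i}$. We write $\gamma_i>0$ if the last nonzero entry of $\gamma_i$ is positive, and $\gamma_i\ge0$ if $\gamma_i>0$ or $\gamma_i=0$.

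\begin{de}
The space $\A=\A(G)$ consists of the continuous functions on $G$ whose spectrum lies in $\{\gamma:\gamma_i\ge0\text{ for all }i\in[n]\}$.
\end{de}
If some variables or entire blocks are omitted, the corresponding space on the smaller torus is contained in $\A(G)$.

\begin{lem}\label{root}
$\A$ is a closed unital subalgebra of $C(G)$. If $U\in\A$ and $\Re U\ge0$, then the principal square root $U^{1/2}$ belongs to $\A$.
\end{lem}
\begin{proof}
The admissible $\gamma$ form a semigroup containing $0$, which gives the first assertion. Let $X$ be the range of $U$, a compact subset of the closed right half-plane, and let $\epsilon>0$. For large $t$, the disc $|w-t|<t+\epsilon$ contains $X$, and $(w+\epsilon)^{1/2}$ is holomorphic on this disc. Its Taylor series shows that $(U+\epsilon)^{1/2}\in\A$. These functions converge uniformly to $U^{1/2}$ as $\epsilon\to0$.
\end{proof}

The dyadic intervals of $\{1,\dots,K_i\}$ are the set itself and the intervals obtained by repeated halving, down to single points. Each point lies in at most $L$ of them.

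\begin{de}
A box is a product $R=R_1\times\dots\times R_n\subset B$ of dyadic intervals. It is thin if some side is a single point, and thick otherwise. If $Q$ is thick, then $Q_i^-$ and $Q_i^+$ are the lower and upper halves of $Q_i$. For $s\subset[n]$, the box $Q^s$ has sides $Q_i^+$ for $i\in s$ and $Q_i^-$ for $i\notin s$.
\end{de}
For $a\in\mathbb C^B$ and a box $R$, define functions on $G$ by
\begin{equation}\label{gauge}
f_R=\sum_{k\in R}a_k\,\zeta_{1,k_1}\cdots\zeta_{n,k_n},\qquad
\rho^2=\sum_{R}|f_R|^2,\qquad
\tau^2=\sum_{R\text{ thin}}|f_R|^2,
\end{equation}
where $\rho,\tau\ge0$. We call $\rho$ the gauge of the form $f_B$. Clearly $|f_B|\le\rho$ and $\tau\le\rho$. Each point of $B$ lies in at most $L^n$ boxes, so
\begin{equation}\label{mean}
\int_G\rho^2\le L^n\|a\|_2^2.
\end{equation}

Let $\E_i$ denote integration in the block $\zeta_i$, and let $\E_T=\prod_{i\in T}\E_i$ for $T\subset[n]$. Let $R[T]$ be the family of boxes obtained from $R$ by replacing each side $R_i$, $i\in T$, with one of its points. Expand $|f_R|^2$ as a sum over pairs $k,k'\in R$. The operator $\E_i$ keeps the terms with $k_i=k_i'$ and annihilates the others. Hence
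\begin{equation}\label{cond}
\E_T|f_R|^2=\sum_{R'\in R[T]}|f_{R'}|^2.
\end{equation}
A given box $R'$ belongs to $R[T]$ for at most $L^{|T|}$ boxes $R$.

\section{Analytic majorants for multilinear forms}
Define $\kappa_0=0$ and $\kappa_n=5\kappa_{n-1}+12n$. Then $\kappa_n\le\frac{15}{4}5^n$, and so $\kappa_n+n\le\kappa=4\cdot5^n$.

The applications need only the lower bound in the next theorem and the mean of $U_a$. The pointwise upper bound is what allows the induction to close.

\begin{thm}\label{main}
There is a continuous function $(a,\zeta)\mapsto U_a(\zeta)$ on $\mathbb C^B\times G$ such that, for every $a$, we have $U_a\in\A$ and
\begin{equation}\label{twosided}
\rho^2\le\Re U_a\le|U_a|\le(2L)^{\kappa_n}\rho^2\qquad\text{on }G.
\end{equation}
\end{thm}
\begin{proof}
We fix $L$ and use induction on $n$, for all admissible $K_i$ at once. For $n=0$ the form is a number $a$, and we take $U_a=|a|^2$. Let $n\ge1$ and set
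\[
M=(2L)^{\kappa_{n-1}},\qquad D=(2L)^n.
\]
We may assume that the theorem holds, with constant $M$, for forms in fewer than $n$ blocks. We will use repeatedly that $\sum_{T\subset[n]}L^{|T|}=(1+L)^n\le D$. Every function constructed below is jointly continuous in $a$ and $\zeta$.

\medskip
\noindent\emph{Step 1: the thin boxes.}
For $i\in[n]$ and $1\le k\le K_i$, the coefficient of $\zeta_{i,k}$ in $f_B$ is a form in the other $n-1$ blocks. Since $|\zeta_{i,k}|=1$, the square of its gauge is $\sum_{R:\,R_i=\{k\}}|f_R|^2$. We apply the induction hypothesis to each of these forms and add the resulting functions. Each thin box is counted at least once and at most $n$ times. So the sum $W$ belongs to $\A$ and satisfies
\begin{equation}\label{W}
\tau^2\le\Re W\le|W|\le nM\tau^2.
\end{equation}

\medskip
\noindent\emph{Step 2: expansion of the gauge.}
The operator $\prod_{i=1}^n(I-\E_i)$ keeps exactly those terms of $|f_R|^2$ for which $k_i\ne k_i'$ for every $i$. For such a pair, let $Q_i$ be the smallest dyadic interval containing $k_i$ and $k_i'$, and let $s=\{i:k_i>k_i'\}$. Then $Q\subset R$ is thick, and $(Q,s)$ is the only pair with $k\in Q^s$ and $k'\in Q^{s^c}$. Summing over $R$ gives
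\[
\prod_{i=1}^n(I-\E_i)\rho^2=\sum_{Q\text{ thick}}c_Q\sum_{s\subset[n]}f_{Q^s}\overline{f_{Q^{s^c}}},
\]
where $c_Q\le D$ is the number of boxes containing $Q$. By \eqref{cond}, we have $\E_T\rho^2\le L^{|T|}\tau^2$ for $T\ne\emptyset$. Thus the left side differs from $\rho^2$ by at most $D\tau^2$.

The terms with $s=[n]$ and $s=\emptyset$ add up to $\Re P$, where
\[
P=2\sum_{Q\text{ thick}}c_Q\,f_{Q^{[n]}}\overline{f_{Q^\emptyset}}.
\]
Each monomial of $P$ has the form $\prod_i\zeta_{i,k_i}\overline{\zeta_{i,k_i'}}$ with $k_i>k_i'$ for all $i$. Hence $P\in\A$. A box $Q^s$ determines both $Q$ and $s$, so
\begin{equation}\label{P}
|P|\le D\sum_{Q\text{ thick}}\big(|f_{Q^{[n]}}|^2+|f_{Q^\emptyset}|^2\big)\le D\rho^2.
\end{equation}
Let $\sum_{Q,s}$ denote summation over thick boxes $Q$ and over $s\ne\emptyset,[n]$. This sum is empty when $n=1$. We have shown that
\begin{equation}\label{expand}
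\rho^2\le\Re P+\sum_{Q,s}c_Q\,|f_{Q^s}|\,|f_{Q^{s^c}}|+D\tau^2.
\end{equation}

\medskip
\noindent\emph{Step 3: the mixed products.}
Fix a thick box $Q$. For $s\ne\emptyset,[n]$, let $\mathcal R_s$ be the family of boxes $R$ with $R_i\subset Q_i^+$ for $i\in s$ and $R_i=Q_i^-$ for $i\notin s$. Let $\mathcal R_s^0$ consist of those $R\in\mathcal R_s$ for which $R_i$ is a point for some $i\in s$. Put
\[
p_s=\Big(\sum_{R\in\mathcal R_s}|f_R|^2\Big)^{1/2},\qquad
r_s=\Big(\sum_{R\in\mathcal R^0_s}|f_R|^2\Big)^{1/2}.
\]
Then $|f_{Q^s}|\le p_s$ and $r_s\le p_s$.

When the blocks outside $s$ are frozen, $f_{Q^s}$ is a form in the $|s|<n$ blocks $(\zeta_{i,k})_{k\in Q_i^+}$, $i\in s$, and its gauge is $p_s$. Its coefficients are polynomials in the variables $\zeta_{i,k}$ with $i\notin s$ and $k\in Q_i^-$. The induction hypothesis, including continuity in the coefficients, gives a continuous function $Y_s$ on $G$ with
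\[
p_s^2\le\Re Y_s\le|Y_s|\le Mp_s^2.
\]
In particular $\Re Y_s\ge|Y_s|/M$. Let $u_s=Y_s^{1/2}$ and $\theta=\arccos(1/M)$. Then $p_s\le|u_s|\le\sqrt M\,p_s$, and $|\arg u_s|\le\theta/2$ wherever $u_s\neq0$. The same holds for $s^c$, and therefore
\begin{equation}\label{sector}
\Re(u_su_{s^c})\ge|u_s|\,|u_{s^c}|\cos\theta\ge\frac{p_s\,p_{s^c}}{M}.
\end{equation}

The product $u_su_{s^c}$ need not belong to $\A$, so we modify both factors. We apply Lemma \ref{root} with the blocks outside $s$ frozen, and then use Fubini's theorem. This shows that every $\gamma$ in the spectrum of $u_s$ has the following properties:
\begin{itemize}
\item for $i\in s$, the vector $\gamma_i$ is supported in $Q_i^+$ and $\gamma_i\ge0$;
\item for $i\notin s$, the vector $\gamma_i$ is supported in $Q_i^-$.
\end{itemize}
Define the continuous function
\[
v_s=\prod_{i\in s}(I-\E_i)u_s=\sum_{T\subset s}(-1)^{|T|}\E_Tu_s.
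\]
Its spectrum has the same properties, now with $\gamma_i>0$ for every $i\in s$.

We claim that $v_sv_{s^c}\in\A$. Let $\gamma$ and $\gamma'$ lie in the spectra of $v_s$ and $v_{s^c}$ respectively. If $i\in s$, then $\gamma_i$ is positive and supported in $Q_i^+$, while $\gamma_i'$ is supported in $Q_i^-$. The last nonzero entry of $\gamma_i+\gamma_i'$ is then that of $\gamma_i$, so $\gamma_i+\gamma_i'>0$. If $i\notin s$, the same argument applies with $\gamma$ and $\gamma'$ exchanged. This proves the claim.

To estimate the effect of the modification, let $\emptyset\ne T\subset s$. If $R\in\mathcal R_s$, then $R[T]\subset\mathcal R_s^0$. By the Cauchy--Schwarz inequality and \eqref{cond},
\[
|\E_Tu_s|^2\le\E_T|Y_s|\le M\,\E_Tp_s^2\le ML^{|T|}r_s^2.
\]
Summing over $T$, we obtain
\[
|u_s-v_s|\le\sqrt M\,Dr_s,\qquad|v_s|\le\sqrt M\,Dp_s.
\]
It follows that
\begin{align*}
|u_su_{s^c}-v_sv_{s^c}|&\le|u_s-v_s|\,|u_{s^c}|+|v_s|\,|u_{s^c}-v_{s^c}|\\
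&\le MD^2(r_s\,p_{s^c}+p_s\,r_{s^c}).
\end{align*}
Set $V_{Q,s}=Mv_sv_{s^c}\in\A$. By \eqref{sector},
\begin{equation}\label{pair}
\begin{aligned}
|f_{Q^s}|\,|f_{Q^{s^c}}|&\le\Re V_{Q,s}+M^2D^2(r_s\,p_{s^c}+p_s\,r_{s^c}),\\
|V_{Q,s}|&\le M^2D^2p_s\,p_{s^c}.
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 4: summation and absorption.}
We now write $p_{Q,s}$ and $r_{Q,s}$ to show the dependence on $Q$. For fixed $s$, a box $R$ occurs in $p_{Q,s}$ for at most $L^{|s|}$ boxes $Q$. Indeed, $Q_i$ contains $R_i$ for $i\in s$, and $Q_i$ is the parent of $R_i$ for $i\notin s$. The boxes occurring in $r_{Q,s}$ are thin. Hence
\[
\sum_{Q,s}p_{Q,s}^2\le D\rho^2,\qquad\sum_{Q,s}r_{Q,s}^2\le D\tau^2.
\]
Let $V=\sum_{Q,s}c_QV_{Q,s}\in\A$. By \eqref{expand}, \eqref{pair} and the Cauchy--Schwarz inequality,
\begin{equation}\label{V}
\rho^2\le\Re(P+V)+2M^2D^4\rho\tau+D\tau^2,\qquad|V|\le M^2D^4\rho^2.
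\end{equation}
Since $2M^2D^4\rho\tau\le\frac12\rho^2+2M^4D^8\tau^2$, the first inequality gives
\[
\rho^2\le2\Re(P+V)+6M^4D^8\tau^2.
\]
We define
\[
U_a=2P+2V+6M^4D^8W\in\A.
\]
By \eqref{W}, we have $\rho^2\le\Re U_a$. By \eqref{W}, \eqref{P} and \eqref{V},
\[
|U_a|\le(2D+2M^2D^4+6nM^5D^8)\rho^2\le10nM^5D^8\rho^2.
\]
Finally, $10n\le16^n\le D^4$ and $M^5D^{12}=(2L)^{\kappa_n}$. This proves \eqref{twosided}.
\end{proof}

\section{Majorants and lacunary interpolation on $\D^n$}
In this section $E=\Lambda_1\times\dots\times\Lambda_n$ is a product of lacunary sets and $\kappa=4\cdot5^n$. For a sequence $a$ on $E$ we write $g_a(z)=\sum_{\alpha\in E}a_\alpha z^\alpha$.

\begin{thm}\label{majorant}
If $a$ has width at most $N$, then there is a holomorphic polynomial $H$ such that
\[
|g_a|^2\le\Re H\ \text{ on }\overline{\D}{}^n,\qquad0\le H(0)\lesssim(\log2N)^\kappa\|a\|_2^2.
\]
\end{thm}
\begin{proof}
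There is an integer $m$ such that each $\Lambda_i$ is a disjoint union of at most $m$ sequences with ratios at least $2$. This splits $a$ into at most $m^n$ disjointly supported pieces $a'$, and $|g_a|^2\le m^n\sum|g_{a'}|^2$. So it is enough to treat one piece. After adding exponents with zero coefficients, we may assume that
\[
g_a(z)=\sum_{k\in\{1,\dots,K\}^n}a_k\,z_1^{\lambda_{1,k_1}}\cdots z_n^{\lambda_{n,k_n}},\qquad\lambda_{i,k+1}\ge2\lambda_{i,k},
\]
where $K=2^{L-1}$ is the least power of two with $K\ge N$. Then $L\le2\log2N$.

Let $U_a$ be the function from Theorem \ref{main}, and consider the Riesz product
\[
\Pi(\zeta)=\prod_{i,k}(1+\Re\zeta_{i,k}).
\]
It is a probability density on $G$, and $f_B*\Pi=2^{-n}f_B$. Therefore the trigonometric polynomial $\widetilde U=4^nU_a*\Pi$ satisfies
\[
\Re\widetilde U\ge4^n|f_B|^2*\Pi\ge4^n|f_B*\Pi|^2=|f_B|^2.
\]

If $\gamma$ lies in the spectrum of $\widetilde U$, then $\gamma_i\ge0$ and $\gamma_i\in\{-1,0,1\}^K$ for all $i$. Since $\lambda_{i,k}>\sum_{j<k}\lambda_{i,j}$, the integer $\sum_k\gamma_{i,k}\lambda_{i,k}$ is positive unless $\gamma_i=0$. So the substitution $\zeta_{i,k}=z_i^{\lambda_{i,k}}$, $z\in\T^n$, turns $\widetilde U$ into a holomorphic polynomial $H$ with $H(0)=\int_G\widetilde U$. It turns $f_B$ into $g_a$. Thus $|g_a|^2\le\Re H$ on $\T^n$. The maximum principle, applied in each variable, extends this inequality to $\overline{\D}{}^n$. By \eqref{twosided} and \eqref{mean},
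\[
\Re H(0)=4^n\int_G\Re U_a\le4^n(2L)^{\kappa_n}L^n\|a\|_2^2\lesssim(\log2N)^\kappa\|a\|_2^2.
\]
Subtracting an imaginary constant makes $H(0)$ real.
\end{proof}

\begin{thm}\label{finite}
If $a$ has width at most $N$, then there is an $F\in A(\D^n)$ such that $\widehat F=a$ on all of $E$ and
\[
\|F\|_\infty\lesssim(\log2N)^{\kappa/2}\|a\|_2.
\]
\end{thm}
\begin{proof}
Let $a$ be supported in $S=S_1\times\dots\times S_n\subset E$, where $|S_i|\le N$. Consider any sequence $b$ supported in $S$ with $\|b\|_2=1$. Theorem \ref{majorant} gives a polynomial $H$ with $|g_b|^2\le\Re H$ and $0\le H(0)\le\beta^2$. Here $\beta\lesssim(\log2N)^{\kappa/2}$ does not depend on $b$. With $C_E$ as in \eqref{L4}, set
\[
t=4C_E^2\beta,\qquad\varphi=\frac{H}{t^2+H},\qquad F_b=(1-\varphi)g_b.
\]
Both $\varphi$ and $F_b$ belong to $A(\D^n)$, and
\[
|F_b|\le\frac{t^2|g_b|}{t^2+|g_b|^2}\le\frac t2.
\]
Since $\Re H\ge0$, we have $|\varphi|\le1$ and $|\varphi|^2\le\Re\varphi$. Hence
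\[
\int_{\T^n}|\varphi|^4\le\int_{\T^n}\Re\varphi=\varphi(0)\le\frac{\beta^2}{t^2}.
\]
By \eqref{L4} and H\"older's inequality,
\[
\|g_b-F_b\|_2\le\|g_b\|_4\|\varphi\|_4\le C_E(\beta/t)^{1/2}=\tfrac12.
\]

After scaling, every $b$ supported in $S$ has an associated $F_b\in A(\D^n)$ with
\[
\|F_b\|_\infty\le\tfrac t2\|b\|_2,\qquad\|b-1_S\widehat{F_b}\|_2\le\tfrac12\|b\|_2.
\]
Put $b_0=a$ and $b_{j+1}=b_j-1_S\widehat{F_{b_j}}$. The series $\Phi=\sum_jF_{b_j}$ converges in $A(\D^n)$. Its sum satisfies $\|\Phi\|_\infty\le t\|a\|_2$ and $\widehat\Phi=a$ on $S$.

It remains to remove the coefficients on $E\setminus S$. Let $\sigma_i$ be the measure that Lemma \ref{sidon} associates with $S_i\subset\Lambda_i$, and put $F=\Phi*(\sigma_1\times\dots\times\sigma_n)$. Then $F\in A(\D^n)$ and $\|F\|_\infty\lesssim t\|a\|_2$. Moreover, $\widehat F=a$ on $S$ and $\widehat F=0$ on $E\setminus S$.
\end{proof}

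To pass to infinite sequences, let $a\in\ell^2(E)$ and let $a_1^*\ge a_2^*\ge\cdots$ be the decreasing rearrangement of $|a|$. Define
\[
\|a\|_*=\Big(\sum_{j\ge1}(a_j^*)^2(\log2j)^{\kappa+1}\Big)^{1/2}.
\]
If $a\in\ell^p$ with $p<2$, then $a_j^*\le j^{-1/p}\|a\|_p$, and so $\|a\|_*\le C_{p,n}\|a\|_p$. For $m\ge0$, let $a^{(m)}$ consist of the terms of $a$ whose rank $j$ satisfies $2^m\le\log2j<2^{m+1}$. Then $a=\sum_ma^{(m)}$, the sequence $a^{(m)}$ has width at most $N_m$ with $\log2N_m=2^{m+1}$, and
\begin{equation}\label{blocks}
\sum_{m\ge0}2^{m(\kappa+1)}\|a^{(m)}\|_2^2\le\|a\|_*^2.
\end{equation}

\begin{thm}\label{infinite}
If $\|a\|_*<\infty$, then there is an $F\in A(\D^n)$ with $\widehat F=a$ on $E$ and $\|F\|_\infty\lesssim\|a\|_*$. In particular, \eqref{interp} is solvable for every $a\in\ell^p(E)$ with $p<2$.
\end{thm}
\begin{proof}
Let $F_m$ interpolate $a^{(m)}$ as in Theorem \ref{finite}. By the Cauchy--Schwarz inequality and \eqref{blocks},
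\[
\sum_m\|F_m\|_\infty\lesssim\sum_m2^{m\kappa/2}\|a^{(m)}\|_2\le\Big(\sum_m2^{-m}\Big)^{1/2}\|a\|_*.
\]
Thus $F=\sum_mF_m$ has the required properties.
\end{proof}

The dual statement is a Paley inequality for measures. We write $\widehat\nu(\alpha)=\int_{\T^n}\bar z^\alpha\,d\nu$.

\begin{thm}\label{measures}
Let $\nu$ be a complex measure on $\T^n$ with $\widehat\nu=0$ on $\Z_+^n\setminus E$. Then every set $S\subset E$ with $N$ elements satisfies
\[
\Big(\sum_{\alpha\in S}|\widehat\nu(\alpha)|^2\Big)^{1/2}\lesssim(\log2N)^{\kappa/2}\|\nu\|.
\]
Consequently $\widehat\nu|_E\in\ell^q$ for every $q>2$.
\end{thm}
\begin{proof}
Apply Theorem \ref{finite} to $a=1_S\widehat\nu$. The product $\overline{\widehat F(\alpha)}\,\widehat\nu(\alpha)$ vanishes for $\alpha\in\Z_+^n\setminus S$. Hence
\[
\|a\|_2^2=\lim_{r\to1^-}\int_{\T^n}\overline{F(rz)}\,d\nu(z)\le\|F\|_\infty\|\nu\|\lesssim(\log2N)^{\kappa/2}\|a\|_2\|\nu\|.
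\]
This is the first assertion. It shows that the $N$th term of the decreasing rearrangement of $\widehat\nu|_E$ is $O(N^{-1/2}(\log2N)^{\kappa/2})$, which gives the second.
\end{proof}

Lumer's Hardy space $(LH)^2(\D^n)$ consists of the holomorphic functions $g$ for which $|g|^2$ has a pluriharmonic majorant \cite{Lum71,Rud77}. For $n\ge2$ it is much smaller than $H^2(\D^n)$. For example, there are nonzero $H^2$ functions that have no nonzero bounded holomorphic multiple \cite[Section 4.1]{Rud69}.

\begin{thm}\label{lumer}
If $\|a\|_*<\infty$, then $|g_a|^2\le\Re H$ on $\D^n$ for a holomorphic function $H$ with $0\le H(0)\lesssim\|a\|_*^2$. Moreover, some bounded holomorphic function has the same zeros as $g_a$, with the same multiplicities.
\end{thm}
\begin{proof}
Let $H_m$ be the polynomial that Theorem \ref{majorant} gives for $a^{(m)}$. By \eqref{blocks}, we have $\sum_m2^mH_m(0)\lesssim\|a\|_*^2$. Since $\Re H_m\ge0$, restriction to discs through the origin gives
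\[
|H_m(z)|\le\frac{1+r}{1-r}H_m(0),\qquad r=\max_i|z_i|<1.
\]
So $H=2\sum_m2^mH_m$ converges locally uniformly on $\D^n$. By the Cauchy--Schwarz inequality,
\[
|g_a|^2\le2\sum_m2^m|g_{a^{(m)}}|^2\le\Re H.
\]
The function $g_a/(1+H)$ is bounded by $1/2$ and has the same zeros as $g_a$.
\end{proof}

\begin{rmk}
Theorem \ref{majorant} extends to polynomials with $N$ terms in which each exponent of $z_i$ is a sum of $r$ elements of $\Lambda_i$. Choose one such representation for each term. This writes the polynomial as a diagonal restriction of a lacunary polynomial on $\D^{nr}$ with the same coefficients. The majorant restricts with it. The exponent of the logarithm becomes $4\cdot5^{nr}$, and the constant depends on $r$.
\end{rmk}

\begin{rmk}
In Theorem \ref{majorant}, the set $E$ cannot be replaced by an arbitrary Sidon subset of $\Z_+^n$. The polynomials
\[
g(z_1,z_2)=\sum_{j=1}^Nz_1^{2^j}z_2^{2^N-2^j}
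\]
have spectra with uniformly bounded Sidon constants, and $\|g\|_2^2=N$. But $g(z,z)=Nz^{2^N}$, so every pluriharmonic majorant of $|g|^2$ is at least $N^2$ at the origin. For this reason our method does not give Kislyakov's theorem on general spectra \cite{Kis81} in higher dimensions.
\end{rmk}

\begin{rmk}
We have not tried to optimize $\kappa$, and we have no example showing that a logarithm is needed in Theorem \ref{majorant} or Theorem \ref{finite}. The proof of Theorem \ref{finite} introduces no further loss. So a version of Theorem \ref{majorant} without the logarithm would solve \eqref{interp} for all $a\in\ell^2(E)$. Such a version would need a different gauge, since \eqref{mean} is an equality when all $K_i=2^{L-1}$.
\end{rmk}

\end{document}
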